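\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Hb}{\overline H}
\newcommand{\loc}{\mathrm{loc}}

\title[A short proof of monotonicity in a half-space]{A short proof of monotonicity for directionally bounded solutions in a half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sciunzi and Vuono proved that positive solutions of $-\Delta u=f(u)$ in a half-space, with zero boundary values, increase in the normal direction if they are directionally bounded on finite strips. We give a short proof, valid for every locally Lipschitz $f$ with $f(0)\ge0$. It slides planes of fixed slope to their first contact, and uses only the strong maximum principle, Hopf's lemma, the interior Harnack inequality and the $C^{1,\alpha}$ estimate for the Laplacian.
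\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $H=\{x\in\R^n:x_n>0\}$.

\begin{theorem}\label{main}
Let $f:[0,\infty)\to\R$ be locally Lipschitz with $f(0)\ge0$, and let $u\in C^2(H)\cap C(\Hb)$ satisfy
\[
-\Delta u=f(u)\ \text{ in }H,\qquad u>0\ \text{ in }H,\qquad u=0\ \text{ on }\partial H.
\]
Assume that, possibly after a rotation preserving $H$,
\begin{equation}\label{bdd}
u\ \text{ is bounded on }\ \{|x_1|\le R,\ 0\le x_n\le R\}\quad\text{for every }R>0.
\end{equation}
Then $\partial_nu>0$ in $H$.
\end{theorem}

\subsection*{Known results}
The study of monotonicity in half-spaces goes back to Dancer \cite{D} and to Berestycki, Caffarelli and Nirenberg \cite{BCN}. When $f(0)\ge0$, it is known for globally Lipschitz $f$ \cite{BCN}, and for locally Lipschitz $f$ if $u$ is bounded on each strip $\{0\le x_n\le R\}$ (see \cite{F}). For $n=2$ no bound is needed \cite{BCN,DS,FS}. For $n\ge3$ the problem without any bound is open even for general powers $f(u)=u^q$ (see \cite{LS}).

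Sciunzi and Vuono \cite[Theorem 1.4]{SV} introduced condition \eqref{bdd}. They proved Theorem~\ref{main} under the further assumption that $f(t)/t$ tends to a limit in $[0,\infty)$ as $t\to0^+$, which forces $f(0)=0$. Theirs is the only earlier proof that I know. It relies on a comparison principle in unbounded narrow domains and on a boundary Harnack theorem. It consists of a perturbation lemma, a continuation along paths of rotating and sliding planes, a starting step near $\partial H$, and a second continuation in the height. Three of these steps each require a limiting argument for translates of $u$.

\subsection*{What is new}
The contribution of this note is a simpler proof. The weaker hypothesis on $f$ is a by-product.

We slide a plane of fixed slope $a$ upward, for all normalized translates of $u$ and their limits at once. We track the \emph{difference quotient} between a point and its mirror image, rather than the difference. Positivity of this quotient on a compact set is an open condition, and it holds at height $0$. So there is no need for a narrow-domain principle, a starting step or a rotation of the planes. The plane can stop only at a contact point on a fixed vertical axis. If the stopping heights stayed bounded along a sequence $a\to0$, these points would accumulate at a contact point for a horizontal plane, which the maximum principle and Hopf's lemma exclude.

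Several ingredients are borrowed. Tilted planes were used for $n=2$ in \cite{BCN,DS,FS}. The wedges and the normalized translates below appear in \cite{SV}. Arguing by first contact and Hopf's lemma is the classical form of the moving plane method \cite{GNN}. The passage to $\R^{n+2}$ in Lemma~\ref{compact}, which replaces the boundary Harnack theorem, is a folklore device.

\subsection*{Tools}
The proof of Theorem~\ref{main} uses the following textbook facts. We write $B_R^+=B_R\cap H$.

\begin{itemize}
\item[(A)] \emph{Strong maximum principle and Hopf's lemma} \cite[Lemma 3.4, Theorem 3.5]{GT}. Let $\Omega$ be open and convex. Let $w\in C^2(\Omega)\cap C^1(\overline\Omega)$ satisfy $w\ge0$, $w\not\equiv0$ and $\Delta w\le c(x)w$, with $c$ bounded on bounded sets. Then $w>0$ in $\Omega$. The outer normal derivative of $w$ is negative at every zero of $w$ near which $\partial\Omega$ is flat.

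\item[(B)] \emph{Interior Harnack inequality} \cite[Theorem 8.20]{GT}. If $U\ge0$ is an $H^1$ weak solution of $-\Delta U=c(x)U$ in $B_{4R}\subset\R^N$ and $|c|\le L$, then $\sup_{B_R}U\le C(N,L,R)\inf_{B_R}U$.

\item[(C)] \emph{Regularity for the Laplacian} \cite[Chapter 4 and \S8.11]{GT}. If $v\in C^2(H)\cap C(\Hb)$ vanishes on $\partial H$, then
\[
\|v\|_{C^{1,1/2}(B_R^+)}\le C(n,R)\sup_{B_{2R}^+}\bigl(|v|+|\Delta v|\bigr).
\]
Also, a continuous function whose distributional Laplacian is locally Lipschitz is $C^2$.
\end{itemize}

\section{A compact family of solutions}

Call $v\in C^2(H)\cap C^1(\Hb)$ \emph{admissible} if $v\ge0$, $v\not\equiv0$, $v=0$ on $\partial H$, and $-\Delta v=g(v)$ for some locally Lipschitz $g:[0,\infty)\to\R$ with $g(0)\ge0$. The function $g$ may depend on $v$. Since $\Delta v\le g(0)-g(v)$, fact (A) gives
\begin{equation}\label{hopf}
v>0\ \text{ in }H,\qquad \partial_nv>0\ \text{ on }\partial H.
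\end{equation}
By (C), $u$ is admissible. Let $Z=\{z\in\R^n:z_1=z_n=0\}$.

\begin{lemma}\label{compact}
There is a set $\K$ of admissible functions, compact in $C^1_{\loc}(\Hb)$, which contains a positive multiple of $u$, and a positive multiple of $v(\cdot+z)$ whenever $v\in\K$ and $z\in Z$.
\end{lemma}

\begin{proof}
Suppose first that $f(0)=0$. For $z\in Z$ put $m_z=u(z+e_n)$ and $u_z=u(\cdot+z)/m_z$. Let $\K$ be the closure of $\{u_z:z\in Z\}$ in $C^1_{\loc}(\Hb)$. We have $-\Delta u_z=c_zu_z$, where $c_z=(f(u)/u)(\cdot+z)$. By \eqref{bdd}, $c_z$ is bounded on each $B_R^+$, uniformly in $z$.

To bound $u_z$, set
\[
U(\xi,y)=\frac{u_z(\xi,|y|)}{|y|},\qquad \xi\in\R^{n-1},\quad y\in\R^3\setminus\{0\}.
\]
Since $\Delta(\phi(r)/r)=\phi''(r)/r$ in $\R^3$, we have $-\Delta U=c_z(\xi,|y|)\,U$ for $y\ne0$. Locally $U=O(1)$ and $\nabla U=O(1/|y|)$, while $\{|y|=\varepsilon\}$ has area $O(\varepsilon^2)$. Integrating by parts on $\{|y|>\varepsilon\}$ and letting $\varepsilon\to0$ therefore shows that $U$ is an $H^1_{\loc}$ weak solution in all of $\R^{n+2}$. As $U(0,y)=1$ for $|y|=1$, fact (B) gives $u_z\le C_R\,x_n$ in $B_R^+$ for $R>1$, with $C_R$ independent of $z$. By (C) and the Arzel\`a--Ascoli theorem, $\K$ is compact.

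Next, $-\Delta u_z=g_z(u_z)$ with $g_z(t)=f(m_zt)/m_z$. The $g_z$ vanish at $0$. They are uniformly Lipschitz on each bounded interval, because the $m_z$ are bounded by \eqref{bdd}. So if $u_{z_k}\to v$, a subsequence of $g_{z_k}$ converges locally uniformly to a locally Lipschitz $g$ with $g(0)=0$, and $-\Delta v=g(v)$. Since $v(e_n)=1$, and $v\in C^2(H)$ by (C), $v$ is admissible. Finally, the map $v\mapsto v(\cdot+z)/v(z+e_n)$ is continuous on $\K$ by \eqref{hopf}. It sends $u_{z'}$ to $u_{z'+z}$, so it maps $\K$ into $\K$.

If $f(0)>0$, let $\K$ be the closure of $\{u(\cdot+z):z\in Z\}$. It is invariant under translations by $Z$, and it is compact by \eqref{bdd} and (C). Its elements solve $-\Delta v=f(v)$, so none vanishes identically, and all are admissible.
\end{proof}

\section{Where contact can occur}

For a slope $a\in\R$ and a height $\lambda\ge0$, put $\nu=e_n+ae_1$ and
\[
W_{a,\lambda}=\{x\in\R^n:\ x_n\ge0,\ \ ax_1\ge0,\ \ x\cdot\nu\le\lambda\}.
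\]
For $a\ne0$ this is the product of $Z$ with a compact triangle in the $(x_1,x_n)$-plane (a point if $\lambda=0$). For $a=0$ it is the whole strip $\{0\le x_n\le\lambda\}$.

The mirror image of $x\in W_{a,\lambda}$ in the plane $\{x\cdot\nu=\lambda\}$ is $x^*=x+\delta\nu$, where $\delta=2(\lambda-x\cdot\nu)/|\nu|^2\ge0$. The segment from $x$ to $x^*$ lies in $\Hb$. For $v\in C^1(\Hb)$ define
\[
Q_{a,\lambda}v(x)=\int_0^1\nu\cdot\nabla v(x+s\delta\nu)\,ds=
\begin{cases}
\bigl(v(x^*)-v(x)\bigr)/\delta&\text{if }\delta>0,\\[2pt]
\nu\cdot\nabla v(x)&\text{if }\delta=0.
\end{cases}
\]
The integral shows that $Q_{a,\lambda}v(x)$ is jointly continuous in $(a,\lambda,v,x)$, where $v$ varies in $C^1_{\loc}(\Hb)$.

\begin{lemma}\label{contact}
Let $v$ be admissible, and assume that $Q_{a,\lambda}v\ge0$ in the interior of $W_{a,\lambda}$ (which is empty if $\lambda=0$). If $Q_{a,\lambda}v(p)\le0$ at a point $p\in W_{a,\lambda}$, then $a\ne0$ and $p_1=0$.
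\end{lemma}

\begin{proof}
Write $W=W_{a,\lambda}$ and $Q=Q_{a,\lambda}v$. On $W\cap\partial H$, the value $Q(x)$ is $v(x^*)/\delta$ if $\delta>0$ and $\partial_nv(x)$ if $\delta=0$. Both are positive by \eqref{hopf}. Hence $p_n>0$, and in particular $\lambda>0$.

The functions $v(x^*)$ and $v(x)$ solve the same equation, with a locally Lipschitz nonlinearity. So $w(x)=v(x^*)-v(x)$ solves $\Delta w=c(x)w$ in the interior of $W$, with $c$ bounded on bounded sets. Also $w\ge0$ and $w(0)>0$. By (A), $w>0$ in the interior of $W$, so $p\in\partial W$.

If $a=0$ or $p_1\ne0$, then $p$ must lie in the relative interior of the face $W\cap\{x\cdot\nu=\lambda\}$, on which $w=0$. Then (A) gives
\[
0>\nu\cdot\nabla w(p)=-2\,\nu\cdot\nabla v(p)=-2Q(p),
\]
contradicting $Q(p)\le0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

For $a\ne0$ define the height of first contact, with $\inf\emptyset=\infty$:
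\[
\lambda_a=\inf\bigl\{\lambda\ge0:\ Q_{a,\lambda}v(p)\le0\ \text{ for some }v\in\K\text{ and }p\in W_{a,\lambda}\bigr\}.
\]
Let $\Lambda=\liminf_{a\to0}\lambda_a\in[0,\infty]$, where $a$ takes both signs.

\medskip
\noindent\textbf{Step 1.} \emph{If $\lambda_a<\infty$, there are $v_a\in\K$ and $t_a\in[0,\lambda_a]$ with $Q_{a,\lambda_a}v_a(t_ae_n)\le0$.}

Take a minimizing sequence of triples $(\lambda,v,p)$ in the definition of $\lambda_a$. Translations by $Z$ preserve $W_{a,\lambda}$ and commute with the reflection. By Lemma~\ref{compact} we may therefore take the points $p$ in the $(x_1,x_n)$-plane. They are then bounded, because $a\ne0$. By compactness we obtain $v_a\in\K$ and a point $p\in W_{a,\lambda_a}$ of that plane with $Q_{a,\lambda_a}v_a(p)\le0$.

An interior point $x$ of $W_{a,\lambda_a}$ lies in $W_{a,\lambda}$ for all $\lambda<\lambda_a$ close to $\lambda_a$, and $Q_{a,\lambda}v_a(x)>0$ for these $\lambda$. Hence $Q_{a,\lambda_a}v_a(x)\ge0$. Lemma~\ref{contact} gives $p_1=0$, that is, $p=t_ae_n$ with $0\le t_a\le\lambda_a$.

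\medskip
\noindent\textbf{Step 2.} \emph{If $\lambda\in[0,\Lambda]$ is finite and $v\in\K$, then $Q_{0,\lambda}v>0$ on $\{0\le x_n\le\lambda\}$.}

Fix $x$ and $\mu$ with $0<x_n<\mu<\lambda$. For all small $a\ne0$ with $ax_1\ge0$, we have $x\in W_{a,\mu}$ and $\mu<\lambda_a$, so $Q_{a,\mu}v(x)>0$. Letting $a\to0$ and then $\mu\to\lambda$ gives $Q_{0,\lambda}v\ge0$ in the open strip. (For $\lambda=0$ this is vacuous.) Now apply Lemma~\ref{contact} with $a=0$.

\medskip
\noindent\textbf{Step 3.} \emph{$\Lambda=\infty$.}

Otherwise choose $a_k\to0$ with $\lambda_{a_k}\to\Lambda$. Along a subsequence, $v_{a_k}\to v\in\K$ and $t_{a_k}\to t\in[0,\Lambda]$. Step 1 and continuity give $Q_{0,\Lambda}v(te_n)\le0$, contradicting Step 2.

\medskip
Thus Step 2 applies to every $\lambda\ge0$. Taking $\lambda=x_n$ gives $\partial_nv(x)=Q_{0,x_n}v(x)>0$ for all $x\in H$ and $v\in\K$. Since $\K$ contains a positive multiple of $u$, the theorem is proved. \qed

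\section{The Lane--Emden equation}

The Liouville theorem \cite[Theorem 1.2]{SV} follows exactly as in that paper.

\begin{corollary}
Let $q>1$, and let $u\in C^2(H)\cap C(\Hb)$ be a nonnegative solution of $-\Delta u=u^q$ in $H$ with $u=0$ on $\partial H$. If $u$ satisfies \eqref{bdd}, possibly after a rotation preserving $H$, then $u\equiv0$.
\end{corollary}

\begin{proof}
Otherwise $u$ is admissible by (C), so $u>0$ by \eqref{hopf}, and $\partial_nu>0$ by Theorem~\ref{main}. But Dupaigne, Sirakov and Souplet \cite[Theorem 1.1]{DSS} proved that, for every $q>1$, this problem has no positive classical solution that is nondecreasing in $x_n$. (See also \cite[Theorem 1.2]{LS}.)
\end{proof}

\end{document}
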